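\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\title[Non-holomorphic pencils on the projective plane]{Non-holomorphic pencils with nodal fibers on the complex projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d\geq 6$ we construct infinitely many pairwise non-isomorphic symplectic pencils of degree $d$ on $\CC P^2$ whose only singularities are positive nodes, none of which is holomorphic. Three fibers of each pencil have several nodes, and all other singular fibers have one. When the nodes are moved into distinct fibers, each of these pencils becomes the standard holomorphic Lefschetz pencil. We also prove that every closed integral symplectic $4$-manifold carries infinitely many non-holomorphic nodal pencils with the same fiber class, all compatible with the given symplectic form.
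\end{abstract}

\maketitle

\section{Introduction}

Theorems of Donaldson \cite{Don} and Gompf \cite{Go} translate between symplectic $4$-manifolds and Lefschetz pencils, and a pencil is in turn encoded by a factorization in a mapping class group \cite{Mat,BH}. The basic example is the generic holomorphic pencil $h_d$ of curves of degree $d$ in the complex projective plane $\PP^2$. It has genus $g_d=\frac{(d-1)(d-2)}{2}$, with $d^2$ base points and $3(d-1)^2$ nodes. Korkmaz and Ozbagci \cite{KO} built a relation with these invariants for $d=3$, and Hamada and Hayano \cite{HH} identified it with $h_3$. Lee \cite{Lee} built such relations for all $d\geq4$, obtained $h_4$ by breeding, and asked whether the topological constructions agree with the holomorphic pencils in general.

Behind this lies the question whether a symplectic pencil on $\PP^2$ can fail to be holomorphic at all. For a single curve there is no such failure. Siebert and Tian \cite{ST} proved that smooth symplectic curves of degree at most $17$ are isotopic to algebraic ones. This is now known in every degree by work of Gu (see \cite[\S1.1]{LLS}), and for curves with positive nodes by Li, Li and Sun \cite[Theorem 7.1]{LLS}. On other manifolds pencils are far from unique. Baykur \cite{Bay} found arbitrarily many inequivalent fibrations of one genus on blow-ups of manifolds that are neither rational nor ruled. Lee and Serv\'an \cite{LS} found infinitely many pencils of one genus on ruled surfaces of negative Euler characteristic.

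\begin{problem}\label{prob}
\begin{itemize}
\item[(a)] Is every symplectic pencil on $\PP^2$ isomorphic to a holomorphic one?
\item[(b)] Does every closed integral symplectic $4$-manifold carry infinitely many pencils of the same genus?
\end{itemize}
\end{problem}

We call a pencil \emph{nodal} if all its critical points are of Lefschetz type. It is a \emph{Lefschetz pencil} if moreover no fiber contains two of them. For nodal pencils, our first two theorems answer (a) negatively and (b) positively.

\begin{theorem}\label{thm:first}
For every $d\geq6$ there are infinitely many pairwise non-isomorphic nodal pencils of degree $d$ on $\PP^2$, all compatible with the Fubini--Study form and none isomorphic to a holomorphic pencil. Each has three fibers consisting of smooth surfaces of degrees $3$ and $d-3$ that meet in $3(d-3)$ nodes. Every other singular fiber has exactly one node.
\end{theorem}

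Each fiber of these pencils, taken alone, is isotopic to an algebraic curve by \cite{LLS}. The isotopy theorem therefore does not extend from nodal curves to pencils of nodal curves.

\begin{theorem}\label{thm:second}
Let $(X,\omega)$ be a closed connected symplectic $4$-manifold with $[\omega]$ integral. For all sufficiently large $m$ and all $d\geq6$, there are infinitely many pairwise non-isomorphic $\omega$-compatible nodal pencils on $X$ with fibers Poincar\'e dual to $dm[\omega]$. None is isomorphic to a holomorphic pencil, and each has exactly three fibers with more than one node.
\end{theorem}

No blow-up is needed, and there is no hypothesis on the homology or the fundamental group of $X$. The genus and the number of base points are determined by $dm$.

A small perturbation puts the nodes of a nodal pencil into distinct fibers. We determine its effect on the plane examples.

\begin{theorem}\label{thm:third}
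Separating the nodes of any pencil constructed for Theorem \ref{thm:first} gives a Lefschetz pencil isomorphic to $h_d$.
\end{theorem}

So the holomorphic pencil itself has infinitely many non-algebraic confluences of singular fibers, all of the same local type. Write $\Gamma_g^b$ for the mapping class group of the surface of genus $g$ with $b$ boundary components $\delta_1,\dots,\delta_b$.

\begin{corollary}\label{cor}
For $d\geq6$, the monodromy factorization of $h_d$ is Hurwitz equivalent to infinitely many words
\[
M_1M_2M_3\,t_{c_1}\cdots t_{c_n}=t_{\delta_1}\cdots t_{\delta_{d^2}}\quad\text{in }\Gamma_{g_d}^{d^2},\qquad n=3(d-1)^2-9(d-3),
\]
where each $M_i$ is a product of Dehn twists about $3(d-3)$ disjoint curves. These words are pairwise inequivalent when each $M_i$ is treated as one factor, and as such none is the monodromy of a holomorphic pencil.
\end{corollary}

\begin{remark}
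We do not settle Problem \ref{prob} for Lefschetz pencils, where every fiber has at most one node, nor Lee's question about the particular relations in \cite{Lee}. Our invariant needs reducible fibers, and Theorem \ref{thm:third} shows that the plane examples cannot be distinguished once their nodes are separated.
\end{remark}

The proof starts from a holomorphic pencil in which three fibers contain cubics through the same nine points. A linking number among the three cubics vanishes for every holomorphic pencil, and a twist along a Lagrangian torus gives it any value. Linking invariants of this kind were introduced for algebraic curves in \cite{AFG,GM}. Closely related are the $H_1$-torsor of curves meeting a fixed curve in a prescribed set \cite[Theorem 9.1]{LLS}, and the non-algebraic configuration of sections with simultaneous nodes in \cite[Theorem 19.1]{LLS}. The twist is an explicit form of the Luttinger surgery used by Auroux, Donaldson and Katzarkov \cite{ADK}. The passage to arbitrary $X$ in Section \ref{sec:general} is modeled on the degree doubling of Auroux and Katzarkov \cite{AK}.

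\section{Preliminaries}

\subsection{Nodal pencils and their monodromy factorizations}

Let $X$ be a closed connected oriented $4$-manifold. It is convenient to allow degenerate critical points during the constructions.

\begin{definition}
A \emph{prepencil} is a smooth map $f:X\setminus B\to\PP^1$, with $B$ finite and nonempty, that has finitely many critical points and satisfies the following.
\begin{itemize}
\item Each point of $B$ has an oriented complex chart in which $f=[x:y]$.
\item Each critical point has an oriented complex chart in which $f$ is holomorphic.
\end{itemize}
It is a \emph{nodal pencil} if the critical points are nondegenerate. It is \emph{$\omega$-compatible} if the charts can be chosen with complex structures tamed by $\omega$, and if $\omega$ is positive on the oriented plane $\ker df$ at every regular point.
\end{definition}

Fibers are understood to include the base points. An isomorphism of pencils is a pair of orientation-preserving diffeomorphisms of the total spaces and of $\PP^1$ that intertwine the two maps. A pencil is \emph{holomorphic} if it is holomorphic for some complex structure on $X$ that contains charts as above.

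The monodromy around a nodal fiber is the product of the Dehn twists about its vanishing cycles, which are disjoint and determine a neighborhood of the fiber. A nodal pencil thus gives a factorization of the boundary multitwist with one factor for each singular fiber. As for Lefschetz pencils \cite{Mat,BH}, factorizations related by elementary transformations and global conjugation define isomorphic pencils. In particular, the isomorphism class is constant along a smooth family of Lefschetz pencils.

\begin{lemma}\label{lem:perturb}
Let $f$ be an $\omega$-compatible prepencil, and let $V\subset\PP^1$ be a finite set over which all critical points are nondegenerate. A small perturbation of $f$ is an $\omega$-compatible nodal pencil that has the same fibers over $V$ and at most one node in every other fiber.
\end{lemma}

\begin{proof}
Around each critical point not lying over $V$, take a small chart whose image misses $V$. There add $\beta\ell$ to $f$, where $\beta$ is a cutoff function equal to $1$ near the point and $\ell$ is a small general complex affine function. Where $\beta$ is not locally constant, the map remains a submersion with $\omega$-positive fibers. Where $\beta=1$, it is holomorphic, with nondegenerate critical points and distinct critical values.
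\end{proof}

The case $V=\emptyset$ is what we mean by \emph{separating the nodes}.

\subsection{Linking numbers of fiber components}

Let $f$ be a nodal pencil. A triple $(D,C,C')$ of smooth closed surfaces is \emph{admissible} if the following hold.
\begin{itemize}
\item They lie in three different singular fibers, and each is a union of irreducible components of its fiber.
\item $[C]=[C']$ in $H_2(X;\ZZ)$.
\item $D\cap C=D\cap C'$.
\end{itemize}
The set $D\cap C$ consists of base points, and at each of them $D$ meets both $C$ and $C'$ transversely and positively.

Represent a class in $\ker(H_1(D)\to H_1(X))$ by a cycle $\alpha\subset D\setminus C$. Choose a $2$-chain $W$ in $X$ with boundary $\alpha$, and put
\[
\lambda(\alpha)=W\cdot C-W\cdot C'.
\]
This is independent of $W$ because $[C]=[C']$. It is independent of the representative $\alpha$ because a $2$-chain in $D$ has the same intersection number with $C$ and with $C'$. We obtain a homomorphism $\lambda:\ker(H_1(D)\to H_1(X))\to\ZZ$.

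\begin{definition}
Let $\Lambda(f)$ be the set of subgroups $\operatorname{im}\lambda\subset\ZZ$ arising from the admissible triples of $f$.
\end{definition}

There are only finitely many admissible triples. Hence $\Lambda(f)$ is a finite set, and it is an isomorphism invariant.

To compute $\lambda$, suppose that $w:X\setminus(C\cup C')\to\CC^*$ is continuous, with winding number $1$ on the meridians of $C$ and $-1$ on the meridians of $C'$. The existence of $w$ already implies $[C]=[C']$. Removing from $W$ small disks around its intersections with $C\cup C'$ gives
\begin{equation}\label{eq:winding}
\lambda(\alpha)=\deg(w|_\alpha).
\end{equation}

\begin{lemma}\label{lem:holomorphic}
If $f$ is holomorphic, then $\lambda=0$ for every admissible triple.
\end{lemma}

\begin{proof}
The complex surface $X$ contains a curve of positive square, so it is projective. The line bundle $\mathcal O(C-C')$ has $c_1=0$, so it has a Hermitian metric whose Chern connection $\nabla$ is flat. Let $\sigma$ be a meromorphic section with divisor $C-C'$.

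The zeros and poles of $\sigma$ cancel on $D$, so $\sigma|_D$ is holomorphic and nowhere zero. Then $\log|\sigma|$ is harmonic on the compact curve $D$, hence locally constant, and $\sigma|_D$ is parallel. The form $\theta=\frac1{2\pi}\operatorname{Im}(\nabla\sigma/\sigma)$ is therefore zero along $D$. It is closed on $X\setminus(C\cup C')$, with periods $1$ and $-1$ on the meridians of $C$ and $C'$. By Stokes' theorem, $\lambda(\alpha)=\int_\alpha\theta=0$.
\end{proof}

\section{Topological construction of non-holomorphic pencils on $\PP^2$}\label{sec:plane}

Fix $d\geq6$. We use homogeneous coordinates $[x:y:z]$, the affine chart $\CC^2=\{z=1\}$ with its standard form $\omega_0$, and the line at infinity $L_\infty$.

\subsection{A holomorphic pencil with three reducible fibers}

Let $G_1,G_2,R,S$ be forms of degrees $3,3,d-3,d-6$. Put
\[
G_3=-G_1-G_2,\qquad R_1=R,\qquad R_2=R+G_3S,\qquad R_3=R-G_2S.
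\]
Then $G_1R_1+G_2R_2+G_3R_3=0$. Hence the pencil
\begin{equation}\label{eq:F}
F=\frac{G_1R_1}{G_2R_2}
\end{equation}
has the fibers $\{G_iR_i=0\}$, for $i=1,2,3$, over $0,\infty,-1$. We call these fibers and values \emph{special}.

\begin{lemma}\label{lem:general}
For general $(G_1,G_2,R,S)$, the map $F$ is a prepencil, and each special fiber is the union of two smooth curves meeting transversely.
\end{lemma}

\begin{proof}
Choose $G_1,G_2,S$ so that the curves defined by $G_1,G_2,G_3,S$ are smooth and pairwise transverse. The last curve is empty if $d=6$. For general $R$, each $R_i$ is a general form of its degree. It therefore defines a smooth curve that is transverse to these four curves and misses their pairwise intersections. This proves the assertion about the special fibers.

A base point with $G_1=R_1=0$ would satisfy $G_2G_3S=0$. A base point with $G_2=R_2=0$ would satisfy $G_1G_3S=0$. Both are excluded by our choice. So the base points are smooth points of the fibers over $0$ and $\infty$. These two fibers meet transversely; for the pair $R_1,R_2$ this follows from $R_2-R_1=G_3S$. Thus $F$ has the required form at its base points, and every fiber is smooth there.

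A curve of critical points would be a multiple component of some fiber. It would meet the other fibers, hence contain a base point, which is impossible. So the critical set is finite.
\end{proof}

The three cubics
\[
D=\{G_1=0\},\qquad C=\{G_2=0\},\qquad C'=\{G_3=0\}
\]
pass through the same nine points. The function $w=G_2/G_3$ has divisor $C-C'$ and equals $-1$ on $D$.

\subsection{Twisting along a torus}\label{subsec:twist}

In $\CC^2$ consider the nested compact sets
\begin{gather*}
Z=\{|x|=1,\ \tfrac34\leq|y|\leq\tfrac43\},\\
N'=\{\tfrac23\leq|x|,|y|\leq\tfrac32\},\qquad N=\{\tfrac12\leq|x|,|y|\leq2\}.
\end{gather*}
Fix a smooth function $\rho$ with $\rho(r)=0$ for $r\leq\frac34$ and $\rho(r)=2\pi$ for $r\geq\frac43$. Define $\chi:\PP^2\setminus Z\to S^1$ by $\chi=e^{i\rho(|y|)}$ on $\{|x|<1\}\subset\CC^2$ and $\chi=1$ elsewhere. This function is smooth, and
\[
\Phi(x,y)=(x,\chi(x,y)\,y)
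\]
is a diffeomorphism of $\PP^2\setminus Z$. It is the identity outside $\{|x|\leq1,\,|y|\leq\frac43\}$, and it satisfies $\chi\circ\Phi=\chi$. It preserves $\omega_0$, since locally it is the identity or the product of the identity with an area-preserving map of the $y$-plane.

Fix a cutoff function $\beta_0$ supported in the interior of $N'$ and equal to $1$ near $Z$. For a prepencil $F$ that is finite on $N'$, set
\[
\widetilde F=F+\beta_0\,(4x-F).
\]
Choose $\delta_0>0$ so small that the inequality $\|F-4x\|_{C^1(N')}<\delta_0$ has the following consequence: on $N'$, both $F$ and $\widetilde F$ are submersions with $\omega_0$-positive fibers and have modulus greater than $2$. We call $F$ \emph{adapted} if this inequality holds. For adapted $F$ and $k\in\ZZ$, define the \emph{twist}
\begin{equation}\label{eq:twist}
F_k=\widetilde F\circ\Phi^k .
\end{equation}
Near $Z$ this equals $4x$, so it extends smoothly over $Z$. It is a prepencil with the same critical values as $F$. Near each of its base points and critical points it equals $F\circ\Phi^k$.

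\begin{lemma}\label{lem:compatible}
Let $F$ be adapted and holomorphic. Let $K\subset\CC^2$ be a closed ball whose interior contains $N$ and all affine base points and critical points of $F$. Then $F_k=F$ outside $K$. On $K$, the map $F_k$ is compatible with every symplectic form sufficiently $C^0$-close to $\omega_0$.
\end{lemma}

\begin{proof}
The first assertion is clear. The map $F_k$ is $\omega_0$-compatible, because $\widetilde F$ is and $\Phi$ preserves $\omega_0$. Choose compact neighborhoods of the base points and critical points on which $F_k$ is holomorphic for the pullback of the standard complex structure by $\Phi^k$. Taming this complex structure on these neighborhoods is an open condition on the symplectic form. So is positivity on the fibers over the closure of the rest of $K$.
\end{proof}

Let $\mathcal U$ be the set of pairs $(P,Q)$ of forms of degree $d$ such that
\begin{equation}\label{eq:U}
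\Big|\frac{Q}{xy}-1\Big|<\frac34\quad\text{and}\quad|P-4xQ|<\delta\qquad\text{on }N.
\end{equation}
This set is open and convex. By the Cauchy estimates, we can fix $\delta>0$ so that every prepencil $P/Q$ with $(P,Q)\in\mathcal U$ is adapted.

We now choose the pencil \eqref{eq:F}. Start with the forms whose affine expressions are
\begin{equation}\label{eq:start}
G_1=xy-\tfrac1{100}(x^3+y^3+1),\qquad G_2=\eta,\qquad R=-4\eta x,\qquad S=1.
\end{equation}
They give
\[
\big(G_1R_1,\ G_2R_2\big)=-\eta\,\big(4xG_1,\ G_1+\eta(4x+1)\big).
\]
On $N$ we have $|G_1/(xy)-1|\leq0.68$. So for small $\eta\neq0$ the last pair in parentheses lies in $\mathcal U$. Also, $G_2/\eta$ and $-G_3/(xy)$ take values on $N$ in the disk of radius $\frac34$ about $1$.

Fix such an $\eta$. Perturb the four forms slightly, so that these properties persist and Lemma \ref{lem:general} applies. From now on $F$ denotes the resulting pencil, unless stated otherwise.

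The special fibers of $F$ and of $\widetilde F$ miss $N'$, so they coincide. The special fibers of $F_k$ are their images under $\Phi^{-k}$. Put
\[
D_k=\Phi^{-k}(D),\qquad C_k=\Phi^{-k}(C),\qquad C'_k=\Phi^{-k}(C').
\]

\begin{lemma}\label{lem:winding}
\begin{itemize}
\item[(a)] There is a continuous function $w_k:\PP^2\setminus(C_k\cup C_k')\to\CC^*$ with winding numbers $1$ and $-1$ on the meridians of $C_k$ and $C_k'$. It equals $w$ outside $\{|x|,|y|\leq2\}$, and it equals $-\chi^k$ on $D_k$.
\item[(b)] There is a loop in $D_k\cap\CC^2$ on which $\chi$ has degree $\pm1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By the estimates on $G_2$ and $G_3$, the function $xyw$ has a continuous logarithm on $N$. Put $\widetilde w=w\exp(-\beta_0\log(xyw))$. This equals $1/(xy)$ near $Z$ and equals $w$ outside $N'$. Define
\[
w_k=\chi^k\cdot(\widetilde w\circ\Phi^k).
\]
Near $Z$ we have $w_k=\chi^k/(x\chi^ky)=1/(xy)$, so $w_k$ extends over $Z$. The factor $\chi^k$ is continuous along $C_k\cup C_k'$, so it does not affect the meridians. Finally, $\widetilde w=w=-1$ on $D$.

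(b) Consider first the unperturbed cubic in \eqref{eq:start}. With $x=e^u$ and $y=e^v$, its positive real points form the curve
\[
e^{2u-v}+e^{2v-u}+e^{-u-v}=100.
\]
The left side is proper and strictly convex, and it is at most $68$ on $N$. So this curve is an oval surrounding the positive real points of $N$.

In the $(u,v)$-plane, $\chi$ equals $1$ outside a half-strip that issues from $Z$. Its argument changes by $2\pi$ across this half-strip. Hence $\chi$ has degree $\pm1$ on the oval. The oval lies on a smooth cubic, so it persists as a nearby loop on the perturbed cubic $D$. Apply $\Phi^{-k}$ and use $\chi\circ\Phi=\chi$.
\end{proof}

We enlarge the ball $K$ of Lemma \ref{lem:compatible} so that it contains the loops in (b).

\subsection{The pencils on $\PP^2$}

For $\epsilon>0$ let $\sigma_\epsilon[x:y:z]=[x:y:\epsilon z]$. In the affine chart this is dilation by $1/\epsilon$.

\begin{proof}[Proof of Theorem \ref{thm:first}]
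Fix $k\geq1$. As $\epsilon\to0$, the forms $(\sigma_\epsilon)_*\omega_{FS}$, suitably rescaled, converge on $K$ to $\omega_0$. Outside $K$ the map $F_k$ is holomorphic. By Lemma \ref{lem:compatible}, $F_k\circ\sigma_\epsilon$ is $\omega_{FS}$-compatible for small $\epsilon$.

Apply Lemma \ref{lem:perturb} with $V=\{0,\infty,-1\}$, and call the resulting nodal pencil $f_k$. Its fibers have degree $d$, and its special fibers are as stated, because the twist takes place in a ball.

Up to $\sigma_\epsilon$, the surfaces $(D_k,C_k,C_k')$ form an admissible triple of $f_k$. By \eqref{eq:winding} and Lemma \ref{lem:winding}(a),
\[
\lambda(\alpha)=k\deg(\chi|_\alpha)
\]
for every cycle $\alpha$ in $D_k$. By Lemma \ref{lem:winding}(b), the image of $\lambda$ is exactly $k\ZZ$. So $k\ZZ\in\Lambda(f_k)$.

Lemma \ref{lem:holomorphic} now shows that $f_k$ is not isomorphic to a holomorphic pencil. Since $\Lambda$ is a finite set for every pencil, each isomorphism class contains only finitely many of the $f_k$. A subsequence is therefore pairwise non-isomorphic.
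\end{proof}

\section{Topological construction on an arbitrary symplectic $4$-manifold}\label{sec:general}

We use Donaldson's theorem \cite{Don} in the following form. If $[\omega]$ is integral, then for all large $m$ there is an $\omega$-compatible Lefschetz pencil $\pi:X\setminus B\to\PP^1$ with fibers dual to $m[\omega]$. In the charts at the base points, $\omega$ is a positive $(1,1)$-form at the origin.

We take $m$ large enough that $|B|=m^2[\omega]^2\geq2$. The idea is to insert a copy of the plane pencil at every base point of $\pi$, and to twist one copy.

\begin{proof}[Proof of Theorem \ref{thm:second}]
\textbf{Step 1: Normalization.}
Fix $b_0\in B$. Apply one linear map to all the charts at the base points, and the corresponding M\"obius transformation to $\pi$. In this way we arrange that $\omega=\omega_0$ at $b_0$, while still $\pi=[x:y]$ in every chart. Identify the target of $\pi$ with $L_\infty$.

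Compose $F$ with a general projective transformation close to the identity. This keeps all the properties used in Section \ref{sec:plane}. It also ensures the following, where $\phi=F|_{L_\infty}$.
\begin{itemize}
\item $L_\infty$ contains no base point or critical point of $F$, and it is transverse to the special fibers.
\item No critical value of $\pi$ is a critical point of $\phi$ or lies on a special fiber.
\end{itemize}
Let $t_1,\dots,t_r$ be the critical points of $\phi$. The values $\phi(t_j)$ are not special, and the fibers $\Sigma_j$ of $\pi$ over $t_j$ are smooth.

Projection from $o=[0:0:1]$ identifies $\PP^2\setminus\{o\}$ with the total space of $\mathcal O(1)\to L_\infty$. Under this identification $\sigma_\epsilon$ is scalar multiplication by $\epsilon$. A lift of $\pi$ to $\PP^2\setminus\{o\}$ is thus the same as a section of $\pi^*\mathcal O(1)$.

\textbf{Step 2: A complex structure near $\Sigma_j$.}
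Choose a linear form $\mu(x,y)$ that does not vanish at $t_j$. Near $t_j$, the function $\zeta=z/\mu$ is a fiber coordinate on $\mathcal O(1)$. Near each base point, $\mu$ is a local coordinate on $\Sigma_j$.

Since $|B|\geq2$, there is an orientation-preserving branched covering $\Sigma_j\to\PP^1$ of degree $|B|$ with $\infty$ as a regular value. Composing it with a diffeomorphism of $\Sigma_j$, we obtain such a covering $u$ with $u^{-1}(\infty)=B$ and $u=1/\mu$ near $B$. Give $\Sigma_j$ the complex structure for which $u$ is holomorphic. Near $B$ it agrees with that of the charts.

A horizontal lift of $d\pi$ along $\Sigma_j\setminus B$ now determines a product complex structure on $TX$ there. This structure depends affinely on the lift, so the lifts for which it is tamed by $\omega$ form a convex set. That set contains the $\omega$-orthogonal lift. Near $B$ it also contains the lift with image $\ker d\mu$, which gives the complex structure of the chart. By a partition of unity, there is a lift with tame product structure that has image $\ker d\mu$ near $B$.

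Let $U_j\subset X\setminus B$ be the preimage under $\pi$ of a small disk around $t_j$. Choose a projection $p_j:U_j\to\Sigma_j$ whose kernel along $\Sigma_j$ is the image of this lift, and which is the linear projection along $\ker\mu$ near $B$. If the disk is small enough, then $(\pi,p_j)$ is a local diffeomorphism, and it defines an $\omega$-tame complex structure on $U_j$. Both $\pi$ and $u\circ p_j$ are holomorphic for this structure, and $u\circ p_j=1/\mu$ near $B$.

\textbf{Step 3: The composite pencil.}
Let $V_B$ be a union of small closed coordinate balls around the base points. After shrinking the $U_j$, we can choose a smooth map $\Psi:X\to\PP^2$ that lifts $\pi$ on $X\setminus B$ and satisfies
\begin{itemize}
\item $\Psi=[x:y:1]$ on $V_B$;
\item $\zeta\circ\Psi=u\circ p_j$ on $U_j$;
\item $\Psi=\pi$, with values in $L_\infty$, near the critical points of $\pi$.
\end{itemize}
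The first two conditions agree on overlaps, and sections of a line bundle can be patched by a partition of unity.

Put $\Psi_\epsilon=\sigma_\epsilon\circ\Psi$. For small $\epsilon$, the set $\Psi_\epsilon^{-1}(K)$ is a union of small balls in the interior of $V_B$. Fix $k\geq1$ and define
\[
f=F_k\circ\Psi_\epsilon\ \text{ on the ball of $V_B$ around $b_0$},\qquad f=F\circ\Psi_\epsilon\ \text{ elsewhere}.
\]
The two formulas match because $F_k=F$ outside $K$. We claim that $f$ is an $\omega$-compatible prepencil for small $\epsilon$. There are four regions to check.

On $V_B$, the map $f$ is a rescaled copy of $F$ or of $F_k$. It is holomorphic except on the copy of $K$ around $b_0$. There the rescaled form $\omega$ converges to $\omega_0$, so Lemma \ref{lem:compatible} applies.

On $U_j\setminus V_B$ we have $f=F(t,\epsilon u)$ in the local product coordinates of Step 2, so $f$ is holomorphic. The function $u$ is bounded on this region. Moreover $\partial_\zeta F(t_j,0)\neq0$, because $F$ has no critical point on $L_\infty$. So for $U_j$ and $\epsilon$ small, the critical points are given by $du=0$ and $\partial_tF(t,\epsilon u)=0$. There are finitely many, and their values are close to $\phi(t_j)$, hence not special.

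Near a critical point of $\pi$ we have $f=\phi\circ\pi$, with $\phi$ locally invertible. This is a nondegenerate critical point whose value is not special.

On the closure of the remaining region, $f$ converges in $C^1$ to $\phi\circ\pi$ as $\epsilon\to0$. The limit is a submersion with $\omega$-positive fibers there, so the same holds for $f$. This proves the claim.

The only critical points of $f$ over special values are the copies in $V_B$ of the nodes of the special fibers of $F$. Lemma \ref{lem:perturb} turns $f$ into a nodal pencil $f_k$ in which exactly the three special fibers have several nodes. The preimage under $\Psi_\epsilon$ of a general line through $o$ is a fiber of $\pi$, and the twist takes place in a ball. So the fibers of $f_k$ are dual to $dm[\omega]$.

\textbf{Step 4: The linking number.}
Let $\widehat D,\widehat C,\widehat C'$ be the preimages under $\Psi_\epsilon$ of $D_k,C_k,C_k'$ on the ball around $b_0$, and of $D,C,C'$ elsewhere. The map $\Psi_\epsilon$ is a local diffeomorphism on $V_B$, and outside $V_B$ the special values are regular for $f$. Hence these preimages are smooth, and they are unions of components of the three special fibers. They satisfy $\widehat D\cap\widehat C=\widehat D\cap\widehat C'$.

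The function $w_k\circ\Psi_\epsilon$ on the ball around $b_0$ and the function $w\circ\Psi_\epsilon$ elsewhere fit together. They give a function as in \eqref{eq:winding}, so the triple is admissible. On $\widehat D$ this function is $-\widehat\chi^{\,k}$, where $\widehat\chi=\chi\circ\Psi_\epsilon$ on the ball around $b_0$ and $\widehat\chi=1$ elsewhere. Thus $\operatorname{im}\lambda\subset k\ZZ$.

The loop of Lemma \ref{lem:winding}(b) lies in a ball, so it is null-homologous in $X$, and $\lambda=\pm k$ on it. Hence $k\ZZ\in\Lambda(f_k)$. We conclude exactly as in the proof of Theorem \ref{thm:first}.
\end{proof}

\section{Equivalence with the holomorphic Lefschetz pencil after separating the nodes}

In this section only smooth isomorphism classes matter, so we omit $\sigma_\epsilon$. The letter $F$ may now denote any adapted pencil. Let $\mathcal U^\circ\subset\mathcal U$ be the set of pairs that define Lefschetz pencils. It is the complement of a proper algebraic subset in a convex open set, so it is connected. Each of its members is isomorphic to $h_d$.

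\begin{proof}[Proof of Theorem \ref{thm:third}]
\textbf{Step 1: Reduction to one pencil in $\mathcal U^\circ$.}
The twist \eqref{eq:twist} of an adapted Lefschetz pencil is a Lefschetz pencil, and it depends smoothly on the pencil. So for fixed $k$, its isomorphism class is constant on $\mathcal U^\circ$.

Separating the nodes of $f_k$ gives this same class. Indeed, consider all small perturbations of the pencil \eqref{eq:F} obtained by varying its numerator and denominator, and by adding cutoff affine functions as in Lemma \ref{lem:perturb}. Their critical points lie where the map is holomorphic, both in the point and in the parameters. So the Lefschetz members form the complement of a proper analytic subset, which is connected. They include members of $\mathcal U^\circ$, and also the perturbations whose twists are obtained by separating the nodes of $f_k$.

It therefore suffices to find one $F\in\mathcal U^\circ$ with $F_k\cong F$.

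\textbf{Step 2: A path of local models.}
Let $b$ be a smooth function with $b(r)=1$ for $r\leq\frac34$ and $b(r)=0$ for $r\geq1$. On the annulus $A=\{\frac23\leq|x|\leq\frac32\}$ put
\[
a_0(x)=x-\tfrac54,\qquad a_1(x)=e^{-2\pi ikb(|x|)}a_0(x).
\]
We claim that these functions are joined by a smooth path $a_s$ with the following properties. Each $a_s$ equals $a_0$ near $\partial A$ and has exactly one zero $x_s$. This zero is simple, and $a_s$ is holomorphic near it.

Let $\psi_s$ be an isotopy supported in $\{1<|x|<\frac32\}$ that rotates a neighborhood of the circle $|x|=\frac54$ rigidly, through a total angle $-2\pi k$. The function $a_0$ has winding number $0$ on circles inside this one and $1$ on circles outside it. Hence $(a_0\circ\psi_1)/a_0$ has winding number $k$ along a radial arc from the inner to the outer boundary. So does $a_1/a_0$. It follows that
\[
a_1=e^{\xi}\,(a_0\circ\psi_1),
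\]
with $\xi=0$ near $\partial A$ and $\xi$ constant near the circle $|x|=\frac54$. The path $a_0\circ\psi_s$, followed by $e^{s\xi}(a_0\circ\psi_1)$, proves the claim.

Let $\beta(r)$ be a cutoff function equal to $1$ for $r\leq\frac14$ and to $0$ for $r\geq\frac12$. On $E'=A\times\{|y|\leq\frac32\}$ define
\[
H_s=4x+\kappa\,\beta(|y|)\,\frac{a_s(x)}{y},
\]
where $\kappa>0$ is small. For $|y|\geq\frac14$ this map is $C^1$-close to $4x$, so it is a submersion. For $|y|\leq\frac14$ and $x\neq x_s$, it is a M\"obius transformation in $y$, so it is again a submersion. Near $x=x_s$, for $|y|<\frac14$, it is holomorphic. It has one simple base point $(x_s,0)$ and one nondegenerate critical point $(x_s,-\kappa a_s'(x_s)/4)$.

\textbf{Step 3: Inserting the model.}
For small $\kappa$, the pair
\[
(P_0,Q_0)=\big(x(4xy+\kappa a_0),\ xy\big),
\]
regarded as a pair of forms of degree $d$, lies in $\mathcal U$. Choose $(P,Q)\in\mathcal U^\circ$ very close to it, and let $F=P/Q$.

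On $E=\{\frac12\leq|x|\leq2,\ |y|\leq2\}$ we have $P_0/Q_0=4x+\kappa a_0/y$. Its only base point and only critical point in $E$ lie in the interior of $E'$. Interpolate from $(P,Q)$ to $(P_0,Q_0)$ with a cutoff function that equals $1$ on $E'$ and is supported in $E$. Then cut off the term $\kappa a_0/y$ in the region $|y|\geq\frac14$, where all these maps are $C^1$-close to $4x$.

This deforms $F$, through adapted Lefschetz pencils, to a pencil $F'$ that equals $H_0$ on $E'$. Here and below we perturb paths slightly to keep the critical values distinct. Consequently $F\cong F'$ and $F_k\cong F_k'$.

\textbf{Step 4: Undoing the twist.}
We have $F'=4x$ on $N'$. So $F'_k=F'\circ\Phi^k$, and this agrees with $F'$ on $\{|x|\geq\frac34\}$. Consider the compactly supported diffeomorphism of $\CC^2$ given by
\[
\Theta(x,y)=\Big(x,\ e^{\,ikb(|x|)(\rho(|y|)-2\pi)}\,y\Big).
\]
It equals $\Phi^k$ for $|x|\leq\frac34$. It is the identity for $|x|\geq1$ and for $|y|\geq\frac43$. For $|y|\leq\frac34$ it multiplies $y$ by $e^{-2\pi ikb(|x|)}$.

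Therefore $F_k'\circ\Theta^{-1}$ equals $H_1$ on $E'$ and equals $F'$ outside $E'$. The maps $H_s$ all agree near $\partial E'$, so they join this pencil to $F'$ through Lefschetz pencils. Hence
\[
F_k\cong F_k'\cong F'\cong F\cong h_d. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take the pencils of Theorem \ref{thm:first}, and choose Hurwitz path systems that begin with the three special values. An Euler characteristic count gives $3(d-1)^2$ nodes in all, so the monodromy factorizations have the stated form. With each $M_i$ treated as one factor, they are pairwise inequivalent and not holomorphic, by Theorem \ref{thm:first}. Writing each $M_i$ as a product of its Dehn twists corresponds to separating the nodes. By Theorem \ref{thm:third}, the resulting word is Hurwitz equivalent to that of $h_d$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFG} E. Artal Bartolo, V. Florens and B. Guerville-Ball\'e, \emph{A topological invariant of line arrangements}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{17} (2017).

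\bibitem{ADK} D. Auroux, S. K. Donaldson and L. Katzarkov, \emph{Luttinger surgery along Lagrangian tori and non-isotopy for singular symplectic plane curves}, Math. Ann. \textbf{326} (2003).

\bibitem{AK} D. Auroux and L. Katzarkov, \emph{A degree doubling formula for braid monodromies and Lefschetz pencils}, Pure Appl. Math. Q. \textbf{4} (2008).

\bibitem{Bay} R. \.I. Baykur, \emph{Inequivalent Lefschetz fibrations and surgery equivalence of symplectic $4$-manifolds}, J. Symplectic Geom. \textbf{14} (2016).

\bibitem{BH} R. \.I. Baykur and K. Hayano, \emph{Hurwitz equivalence for Lefschetz fibrations and their multisections}, Contemp. Math. \textbf{675} (2016).

\bibitem{Don} S. K. Donaldson, \emph{Lefschetz pencils on symplectic manifolds}, J. Differential Geom. \textbf{53} (1999).

\bibitem{Go} R. E. Gompf, \emph{Toward a topological characterization of symplectic manifolds}, J. Symplectic Geom. \textbf{2} (2004).

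\bibitem{GM} B. Guerville-Ball\'e and J.-B. Meilhan, \emph{A linking invariant for algebraic curves}, Enseign. Math. \textbf{66} (2020).

\bibitem{HH} N. Hamada and K. Hayano, \emph{Classification of genus-$1$ holomorphic Lefschetz pencils}, arXiv:2008.02925.

\bibitem{KO} M. Korkmaz and B. Ozbagci, \emph{On sections of elliptic fibrations}, Michigan Math. J. \textbf{56} (2008).

\bibitem{Lee} J. A. Lee, \emph{Lefschetz pencils on a complex projective plane from a topological viewpoint}, arXiv:2509.21069.

\bibitem{LS} S. E. B. Lee and C. A. Serv\'an, \emph{Infinitely many Lefschetz pencils on ruled surfaces}, arXiv:2602.10051.

\bibitem{LLS} J. Li, Y. Li and H.-Y. Sun, \emph{Symplectic isotopy of nodal plane curves and fillings of transverse links}, arXiv:2612.45384.

\bibitem{Mat} Y. Matsumoto, \emph{Lefschetz fibrations of genus two---a topological approach}, in: Topology and Teichm\"uller spaces, World Scientific, 1996.

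\bibitem{ST} B. Siebert and G. Tian, \emph{On the holomorphicity of genus two Lefschetz fibrations}, Ann. of Math. \textbf{161} (2005).

\end{thebibliography}

\end{document}
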